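\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\P}{\mathcal{P}}

\begin{document}

\title[Inscribed polytopes with few vertices]{Maximum volume inscribed polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $d$-polytope with $n=d+k$ vertices on the unit sphere has volume at most $\frac{1}{d!}(n/d)^{d/2}(n/k)^{k/2}$. The bound is attained exactly when $k$ divides $d$. In particular, in every dimension the regular cross-polytope is the largest inscribed polytope with $2d$ vertices. We also find the largest inscribed polytopes with $d+3$ vertices for all $d\geq 3$, and those with $d+k$ vertices for every $k$ and all sufficiently large $d$.
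\end{abstract}

\maketitle

\section{Introduction}

How should $n$ points be placed on a sphere so that their convex hull has the largest possible volume? In three-space this question goes back to L. Fejes T\'oth \cite{FT}, whose inequalities answer it for $n=4,6,12$. Berman and Hanes \cite{BH} completed the list for $n\leq 8$. Building on the dissertation of Wimmer, Hoehner and Ledford \cite{HLe} recently settled the case $n=9$, and Hoehner \cite{H} the cases $n=10$ and $n=32$.

In $\R^d$ the problem was taken up by G.Horv\'ath and L\'angi \cite{HL}. They proved that an optimal polytope with $d+2$ vertices is spanned by two regular simplices lying in orthogonal subspaces. They stated the analogous result with three simplices for $d+3$ vertices if $d$ is odd, and among non-cyclic polytopes if $d$ is even (but see Remark~\ref{rem:Z}). The cyclic case is still listed as open in \cite{HLe}. For $2d$ vertices, it is shown in \cite{HL} that the regular cross-polytope is optimal within its own combinatorial class. We know of no earlier determination of the maximum with $d\geq4$ and $n\geq d+4$.

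Here we treat $n=d+k$ vertices for arbitrary $k$. The natural candidate, when $k\leq d$, is spanned by $k$ mutually orthogonal regular simplices of nearly equal dimensions. We prove that it is the only maximizer in each of the following cases:
\begin{itemize}
\item $k$ divides $d$, which includes $n=2d$;
\item $k$ is arbitrary and $d$ is large compared with $k$;
\item $k=3$ and $d\geq 3$ is arbitrary.
\end{itemize}
Section~\ref{sec:prelim} contains the lemmas that we need on Gale transforms and Gaussian vectors. In Section~\ref{sec:bound} we prove an upper bound valid for all $d$ and $k$, which yields the first case. The other two cases are the subjects of Sections~\ref{sec:large} and \ref{sec:three}. Section~\ref{sec:remarks} is devoted to further comments and to the cases left open.

Our upper bound owes much to two recent works. Ivanov \cite{I} found the largest projections of the cross-polytope by comparing the volume of each radial simplex with the Gaussian measure of its cone. We follow this scheme, but measure the cones by a linear image of a vector of independent Rayleigh variables. We then estimate their measures in the space of the Gale transform, using a variant of Mulgund's comparison theorem for Gaussian maxima \cite{M}.

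As in \cite{HL}, $\P_d(n)$ is the family of $d$-polytopes with $n$ vertices, all on the unit sphere $\Sph^{d-1}$, and $v_d(n)$ is the largest volume in this family. We always assume that $d,k\geq2$, and write $n=d+k$ and $m=k-1$. The origin is $o$, the positive hull is $\pos$, and $t_\pm=\max\{\pm t,0\}$. For a matrix $X$, the submatrix formed by the columns with indices in $J$ is $X_J$, and $\|X\|$ is the operator norm.

\section{Preliminaries}\label{sec:prelim}

\begin{defi}
A \emph{regular $k$-sum} is the convex hull of $k$ regular simplices of positive dimensions $d_1,\ldots,d_k$, where $\sum d_j=d$, that are centered at $o$, have their vertices on $\Sph^{d-1}$, and lie in mutually orthogonal subspaces. It is \emph{balanced} if any two of the $d_j$ differ by at most one.
\end{defi}

Put $\varphi(x)=(x+1)^{(x+1)/2}x^{-x/2}$. The volume of a regular $k$-sum is $\frac1{d!}\prod\varphi(d_j)$ (cf. \cite{HL}). For $k\leq d$, let $V(d,k)$ be the value of $\prod\varphi(d_j)$ in the balanced case. For all $d$ and $k$, let
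\[
U(d,k)=\varphi(d/k)^k=\Big(\frac nd\Big)^{d/2}\Big(\frac nk\Big)^{k/2}.
\]
We have $(2\log\varphi)''(x)=-\frac1{x(x+1)}<0$. Thus the balanced sum is strictly larger than the other regular $k$-sums, and $V(d,k)\leq U(d,k)$, with equality exactly if $k$ divides $d$. With $q=\lfloor d/k\rfloor$ and balanced $d_j$, Taylor's formula gives
\begin{equation}\label{eq:gap}
\log\frac{V(d,k)^2}{U(d,k)^2}\geq-\frac{\sum_j(d_j-d/k)^2}{2q(q+1)}\geq-\frac{k}{8q(q+1)}.
\end{equation}

Let $X$ and $Y$ be matrices with $n$ columns whose rows are bases of two orthogonally complementary subspaces of $\R^n$. Set $\rho(X,Y)=(\det XX^T/\det YY^T)^{1/2}$. We use the standard identities
\begin{equation}\label{eq:minors}
|\det X_J|=\rho(X,Y)\,|\det Y_{J^c}|,\qquad \rho(X,Y)=\left|\det\begin{pmatrix}X\\ Y'\end{pmatrix}\right|,
\end{equation}
where $X_J$ is any maximal square submatrix, and $Y'$ is any matrix with $Y'Y^T=\Id$.

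Let $p_1,\ldots,p_n$ affinely span $\R^d$, let $P$ be their convex hull, and let $M$ be the matrix with columns $(p_i,1)$. If the rows of the $m\times n$ matrix $G$ form a basis of $\ker M$, then its columns $g_1,\ldots,g_n\in\R^m$ form a \emph{Gale transform} of the points (cf. \cite{Z}). They satisfy $\sum g_i=o$. If every $p_i$ is a vertex of $P$, then no open half space bounded by a hyperplane through $o$ contains exactly one of the $g_i$. We define
\[
F(G)=\frac{d!\vol_d(P)}{\rho(M,G)}.
\]
We call $G$ \emph{orthonormal} if $GG^T=\Id$. In this case $\sum|g_i|^2=m$. If, in addition, $p_i\in\Sph^{d-1}$ and $\bar p=\frac1n\sum p_i$, then the inequality between the arithmetic and geometric means yields
\begin{equation}\label{eq:rho}
\rho(M,G)^2=n\det\sum_i(p_i-\bar p)(p_i-\bar p)^T\leq n\Big(\frac nd\Big)^d.
\end{equation}

The first lemma is the well-known description of regular triangulations by Gale transforms.

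\begin{lemma}\label{lem:volume}
Suppose that $v\in\R^m$ is not in the linear hull of fewer than $m$ of the $g_i$. Then $F(G)=\sum|\det G_I|$, where the sum is over the $m$-element sets $I$ with $v\in\pos\{g_i:i\in I\}$.
\end{lemma}

\begin{proof}
Choose $\omega\in\R^n$ with $G\omega=v$, and lift $p_i$ to the height $\omega_i$. The solutions of $Gt=v$ are the vectors with coordinates $t_i=\omega_i-\alpha(p_i)$, where $\alpha$ is an affine function. Hence the lower facets of the lifted polytope correspond to the solutions $t\geq0$ for which the points $p_i$ with $t_i=0$ affinely span $\R^d$. Every solution has at least $m$ nonzero coordinates. So these facets are simplices, and their index sets are the complements of the sets $I$ in the statement. Their projections triangulate $P$, and we apply \eqref{eq:minors}.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $P\in\P_d(n)$, and partition the indices into sets $B_1,\ldots,B_k$ with $|B_j|=d_j+1\geq2$. Put $w_j=\sum_{i\in B_j}g_i$. If $F(G)\leq|\det(w_1,\ldots,w_m)|$, then $d!\vol_d(P)\leq V(d,k)$, and equality implies that $P$ is a balanced regular $k$-sum.
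\end{lemma}

\begin{proof}
Let $\lambda_i=d_j/(d_j+1)$ for $i\in B_j$, and let $\Lambda$ be the diagonal matrix with these entries. Applying \eqref{eq:minors} to $M\Lambda^{1/2}$ and $G\Lambda^{-1/2}$, we obtain
\[
\det(M\Lambda M^T)=\rho(M,G)^2\det\Lambda\cdot\det(G\Lambda^{-1}G^T).
\]
Since $\sum\lambda_i=d$, the left-hand side is at most $d$, as in \eqref{eq:rho}. It equals $d$ only if $\sum\lambda_ip_i=o$ and $\sum\lambda_ip_ip_i^T=\Id$. By the Cauchy--Schwarz inequality, $G\Lambda^{-1}G^T-\sum_jw_jw_j^T/d_j$ is positive semidefinite. As $\sum w_j=o$, the Cauchy--Binet formula gives
\[
\det(G\Lambda^{-1}G^T)\geq\det(w_1,\ldots,w_m)^2\,\frac{d}{d_1\cdots d_k},
\]
with equality only if $g_i$ is constant on each $B_j$. Consequently,
\[
(d!\vol_d(P))^2\leq\frac{d_1\cdots d_k}{\det\Lambda}=\prod_j\varphi(d_j)^2\leq V(d,k)^2.
\]

Assume that equality holds, and let $X$ be the matrix with columns $p_i$. The kernel of $X$ is spanned by $(\lambda_i)$ and the rows of $G$, so it consists of the vectors that are constant on each $B_j$. The matrix $X\Lambda^{1/2}$ has the same kernel, and its rows are orthonormal. Thus $\Lambda^{1/2}X^TX\Lambda^{1/2}$ is the orthogonal projection onto the complement of this kernel. This means that $\langle p_i,p_l\rangle=-1/d_j$ for distinct $i,l\in B_j$, and that vertices in different classes are orthogonal. The last inequality above forces the $d_j$ to be balanced.
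\end{proof}

In the rest of this section, $\gamma$ is the standard Gaussian measure on $\R$, and $\xi=(\xi_1,\ldots,\xi_k)$ is a centered Gaussian vector whose covariance matrix $R$ is nonsingular and has unit diagonal. Recall \v Sid\'ak's inequality \cite{S}: the probability that $|\xi_i|\leq t_i$ for all $i$ is at least $\prod\gamma([-t_i,t_i])$.

Lemma~\ref{lem:centered} belongs to the correlation inequalities for centered functions of Nakamura and Tsuji \cite{NT}. Lemma~\ref{lem:product} is the counterpart, for the function $t_+$, of Mulgund's theorem \cite{M}, which concerns indicators of half lines. The doubling and tilting arguments below are borrowed from the work of these authors. We give them in full.

\begin{lemma}\label{lem:centered}
If $h_1,\ldots,h_k:\R\to[0,\infty)$ are log-concave, $\int h_i\,d\gamma=1$ and $\int xh_i(x)\,d\gamma(x)=0$, then $\E\prod h_i(\xi_i)\geq1$.
\end{lemma}

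\begin{proof}
Write $Z(h)=\E\prod h_i(\xi_i)$. If $\xi'$ is an independent copy of $\xi$, then $(\xi+\xi')/\sqrt2$ and $(\xi-\xi')/\sqrt2$ are also independent copies of $\xi$. Hence
\[
Z(h)^2=\E\prod_ih_i\Big(\frac{\xi_i+\xi_i'}{\sqrt2}\Big)h_i\Big(\frac{\xi_i-\xi_i'}{\sqrt2}\Big).
\]
For fixed $\xi$, the $i$th factor is an even log-concave function of $\xi'_i$, so its superlevel sets are symmetric intervals. Integrating \v Sid\'ak's inequality over the levels, we get $Z(h)^2\geq Z(h^{(1)})$, where
\[
h_i^{(1)}(x)=\int h_i\Big(\frac{x+y}{\sqrt2}\Big)h_i\Big(\frac{x-y}{\sqrt2}\Big)\,d\gamma(y).
\]
This function is log-concave by Pr\'ekopa's theorem on marginals \cite{Pr}. The measure $h_i^{(1)}\gamma$ is the law of the sum of two independent variables with law $h_i\gamma$, divided by $\sqrt2$. So it has mean zero and the same finite variance as $h_i\gamma$. Iterating, we obtain $Z(h)^{2^r}\geq Z(h^{(r)})$ for every $r$.

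By Chebyshev's inequality, there is a $K$ such that $\int_{-K}^Kh_i^{(r)}d\gamma\geq\frac12$ for all $i$ and $r$. On $[-K,K]^k$, the density of $\xi$ with respect to $\gamma^k$ is at least some $c>0$. Thus $Z(h)^{2^r}\geq c2^{-k}$ for all $r$, and $Z(h)\geq1$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $e$ be a unit vector in $\R^k$, and let $u_1,\ldots,u_k$ be linearly independent unit vectors with $\langle u_i,e\rangle=1/\sqrt k$. Then
\[
\int_{\R^k}\prod_{i=1}^k\langle u_i,y\rangle_+\,e^{-|y|^2/2}\,dy\geq1.
\]
\end{lemma}

\begin{proof}
Let $R$ be the Gram matrix of the $u_i$. We have to show that $\E\prod(\xi_i)_+\geq(2\pi)^{-k/2}$. The hypothesis implies that $\langle\mathbf 1,R^{-1}\mathbf 1\rangle=|\sqrt k\,e|^2=k$, where $\mathbf1=(1,\ldots,1)$.

The function $\ell(t)=\log\int s_+e^{ts}\,d\gamma(s)$ is smooth, $\ell''>0$, and $\ell'$ maps $\R$ onto $(0,\infty)$. For $a>0$, set
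\[
\psi(a)=\frac{a^2}2+\min_t\big(\ell(t)-at\big).
\]
The minimum is attained at the point $t(a)$ where $\ell'=a$, and $\psi'(a)=a-t(a)$. The choices $t=a$ and $t=-1/a$ give $\psi(a)\leq\log(1+a)$ and $\psi(a)\leq2\log a+1+a^2/2$, respectively. Therefore
\[
\Psi(a_1,\ldots,a_k)=\sum_i\psi(a_i)-\tfrac12\langle a,R^{-1}a\rangle
\]
attains its maximum on $(0,\infty)^k$ at some point $a$. At this point, $b=R^{-1}a$ satisfies $b_i=a_i-t(a_i)$. Comparing with the point $\ell'(0)\mathbf1$, we see that $\Psi(a)\geq k\ell(0)=-\frac k2\log2\pi$.

Put $h_i(x)=(x+a_i)_+e^{-b_ix}$. The substitution $s=x+a_i$ shows that $\int h_i\,d\gamma=e^{\psi(a_i)}$ and
\[
\int xh_i(x)\,d\gamma(x)=e^{\psi(a_i)}\big(\ell'(t(a_i))-a_i\big)=0.
\]
Translating the density of $\xi$ by $a$ and using Lemma~\ref{lem:centered}, we conclude that
\[
\E\prod_i(\xi_i)_+=e^{-\langle a,b\rangle/2}\,\E\prod_ih_i(\xi_i)\geq e^{\Psi(a)}\geq(2\pi)^{-k/2}.\qedhere
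\]
\end{proof}

\section{Polytopes with $n=d+k$ vertices}\label{sec:bound}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every $P\in\P_d(d+k)$,
\[
\vol_d(P)\leq\frac1{d!}\Big(\frac{d+k}d\Big)^{d/2}\Big(\frac{d+k}k\Big)^{k/2}.
\]
Equality holds if and only if $k$ divides $d$ and $P$ is a balanced regular $k$-sum.
\end{theorem}

\begin{corollary}
We have $v_d(2d)=2^d/d!$, and the regular cross-polytope is the only maximizer.
\end{corollary}

Let $p_1,\ldots,p_n$ be any points affinely spanning $\R^d$. Let $G^\circ$ be an orthonormal Gale transform, with columns $g_i^\circ$, and put
\[
L=\sum_i|g_i^\circ|,\qquad W=\rho(M,G^\circ)\,m^{-m/2}k^{-k/2}L^m.
\]
Then $L\leq\sqrt{nm}$. For points of $\Sph^{d-1}$, \eqref{eq:rho} gives
\begin{equation}\label{eq:WU}
W\leq U(d,k)\Big(\frac L{\sqrt{nm}}\Big)^m\leq U(d,k).
\end{equation}

Assume for now that no $g_i^\circ$ is zero. We use the normalization behind Petty's minimal surface area position \cite{Pe}. Since the $g_i^\circ$ span $\R^m$, the sum $\sum|Ag_i^\circ|$ attains its minimum over the matrices $A$ of determinant one. Take a minimizing $A$, and let $g_i=\tau Ag_i^\circ$ and $c_i=|g_i|$, where $\tau>0$ is chosen so that $\sum c_i=k$. Then $\tau\geq k/L$. Differentiating at the minimum, we find that $\sum g_ig_i^T/c_i$ is a multiple of the identity, and so it is $\frac km\Id$. Hence the unit vectors
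\[
u_i=\Big(\sqrt{\frac mk}\,\frac{g_i}{c_i},\ \frac1{\sqrt k}\Big)\in\R^k
\]
satisfy
\begin{equation}\label{eq:iso}
\sum_ic_iu_iu_i^T=\Id,\qquad\langle u_i,e\rangle=\frac1{\sqrt k},
\end{equation}
where $e$ is the last basis vector. For a $k$-element index set $I$ and any index $j$, let
\[
D_I(j)=\int_{\R^k}\langle u_j,y\rangle_-^2\prod_{i\in I}\langle u_i,y\rangle_+\,e^{-|y|^2/2}\,dy.
\]

\begin{lemma}\label{lem:key}
There is a $k$-element set $I$ such that the vectors $u_i$, $i\in I$, are linearly independent, and
\[
d!\vol_d(P)\Big(1+\frac12\sum_{j=1}^nc_jD_I(j)\Big)\leq W.
\]
\end{lemma}

\begin{proof}
A translation of the points changes neither $G$ nor $\rho(M,G)$. So we may assume that $\sum c_ip_i=o$, and then $o$ is interior to $P$. Let $X$, $Y$ and $Y'$ be the matrices with columns $p_i$, $c_iu_i$ and $u_i$, respectively. The rows of $Y$ form a basis of $\ker X$, and $Y'Y^T=\Id$. Likewise, the matrix $G'$ with columns $\frac mkg_i/c_i$ satisfies $G'G^T=\Id$. The rows of $Y'$ are those of $\sqrt{k/m}\,G'$ together with $\mathbf1/\sqrt k$. Thus, by the second identity in \eqref{eq:minors},
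\begin{equation}\label{eq:rhoXY}
\rho(X,Y)=\Big(\frac km\Big)^{m/2}\frac{\rho(M,G)}{\sqrt k}=\Big(\frac km\Big)^{m/2}\frac{\rho(M,G^\circ)}{\tau^m\sqrt k}\leq W.
\end{equation}

Triangulate the boundary of $P$ using its vertices, and let $\mathcal J$ be the family of the index sets of the $(d-1)$-simplices. Then $d!\vol_d(P)=\sum_{J\in\mathcal J}|\det X_J|$, and the cones $\pos\{p_j:j\in J\}$ have disjoint interiors.

Let $T\in\R^n$ be a random vector with independent coordinates such that $\Pr(T_i>t)=\exp(-t_+^2/(2c_i))$. The density of $T_i$ is $(t_+/c_i)\exp(-t_+^2/(2c_i))$. Fix $J\in\mathcal J$ and put $I=J^c$. By \eqref{eq:minors}, $\det Y_I\neq0$. Hence every $x\in\R^n$ can be written uniquely as $x=s+Y^Ty$, where $y\in\R^k$ and $s$ is supported on $J$. This substitution has Jacobian $|\det Y_I|$. Since $Xx=Xs$, the point $Xx$ is interior to $\pos\{p_j:j\in J\}$ exactly if $s_j>0$ for all $j\in J$. Integrating first with respect to $s$, we find that $XT$ is interior to this cone with probability $|\det Y_I|\,Q_I$, where
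\[
Q_I=\int_{\R^k}\prod_{i\in I}\langle u_i,y\rangle_+\exp\Big(-\frac12\sum_{j=1}^nc_j\langle u_j,y\rangle_+^2\Big)\,dy.
\]
These events are disjoint. By \eqref{eq:minors} and \eqref{eq:rhoXY}, it follows that
\[
\sum_{J\in\mathcal J}|\det X_J|\,Q_{J^c}\leq\rho(X,Y)\leq W.
\]
Thus $d!\vol_d(P)\,Q_I\leq W$ for the set $I=J^c$ with the smallest $Q_I$.

By \eqref{eq:iso}, $\sum c_j\langle u_j,y\rangle_+^2=|y|^2-\sum c_j\langle u_j,y\rangle_-^2$. The inequality $e^t\geq1+t$ and Lemma~\ref{lem:product} now give $Q_I\geq1+\frac12\sum c_jD_I(j)$.
\end{proof}

For points in general position no $g_i^\circ$ is zero. By continuity, we therefore have
\begin{equation}\label{eq:W}
d!\vol_d(P)\leq W
\end{equation}
for all configurations. The next two lemmas exploit the remainder term in Lemma~\ref{lem:key}, and $I$ denotes the set found there.

\begin{lemma}\label{lem:far}
If $0<\delta\leq1$ and $|u_j-u_i|\geq\delta$ for all $i\in I$, then
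\[
D_I(j)\geq\kappa_k\,(\delta^2/8)^{2k+2}\,e^{-(\sqrt k+2)^2/2},
\]
where $\kappa_k$ is the volume of the unit ball of $\R^k$.
\end{lemma}

\begin{proof}
The point $y_0=(1-\delta^2/4)\sqrt k\,e-u_j$ satisfies $\langle u_j,y_0\rangle=-\delta^2/4$, and $\langle u_i,y_0\rangle\geq\delta^2/4$ for $i\in I$. Restrict the integral to the ball of radius $\delta^2/8$ about $y_0$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $P\in\P_d(n)$ and $\delta=1/(4k^2)$. Suppose that every $u_j$ is within distance $\delta$ of some $u_i$ with $i\in I$. Then $k\leq d$ and $d!\vol_d(P)\leq V(d,k)$, with equality only if $P$ is a balanced regular $k$-sum.
\end{lemma}

\begin{proof}
Relabel the points so that $I=\{1,\ldots,k\}$. Partition the indices into sets $B_l\ni l$ such that $|u_j-u_l|\leq\delta$ for $j\in B_l$, and put $C_l=\sum_{j\in B_l}c_j$. Let $S$ be the square matrix with columns $\sqrt{C_l}\,u_l$. Since $\|u_ju_j^T-u_lu_l^T\|\leq|u_j-u_l|$, \eqref{eq:iso} gives
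\[
\|S^TS-\Id\|=\|SS^T-\Id\|\leq k\delta.
\]
Hence $C_l\geq\frac12$, and $|\langle u_l,u_{l'}\rangle|\leq2k\delta$ for distinct $l,l'\in I$. If $i$ and $j$ are in different classes, then $\langle u_i,u_j\rangle\leq(2k+2)\delta<1/k$, which means that $\langle g_i,g_j\rangle<0$. In particular, no class is a singleton $\{i\}$, since otherwise $g_i$ would be alone in an open half space. Thus $k\leq d$.

Choose $v$ as in Lemma~\ref{lem:volume}, so close to $-g_k$ that $\langle v,g_l\rangle>0$ for all $l\leq m$. Any set of Gale vectors whose positive hull contains $v$ has a member making an acute angle with $g_l$, and the index of this member is in $B_l$. So each set in the sum of Lemma~\ref{lem:volume} consists of one index from each of $B_1,\ldots,B_m$.

Any vectors $x_l\in\conv\{g_i:i\in B_l\}$, $l\leq m$, are pairwise obtuse and lie in the open half space $\langle\cdot,g_k\rangle<0$, and hence they are linearly independent. By connectedness, $\det(x_1,\ldots,x_m)$ has constant sign. Multilinearity now yields $F(G)\leq|\det(w_1,\ldots,w_m)|$, and Lemma~\ref{lem:sum} applies.
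\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality follows from \eqref{eq:WU} and \eqref{eq:W}. If equality holds, then $L=\sqrt{nm}$. So all the $g_i^\circ$ have the same nonzero length, and Lemma~\ref{lem:key} gives $D_I(j)=0$ for every $j$. By Lemma~\ref{lem:far}, every $u_j$ coincides with some $u_i$, $i\in I$. Lemma~\ref{lem:near} yields
\[
U(d,k)=d!\vol_d(P)\leq V(d,k)\leq U(d,k).
\]
Thus $k$ divides $d$, and $P$ is a balanced regular $k$-sum. The converse was observed in Section~\ref{sec:prelim}.
\end{proof}

\section{Polytopes with $n=d+k$ vertices in high dimensions}\label{sec:large}

For large $d$, the divisibility condition can be dropped.

\begin{theorem}\label{thm:large}
There is an absolute constant $C$ such that if $d\geq k^{Ck}$, then $v_d(d+k)=V(d,k)/d!$, and the balanced regular $k$-sum is the only maximizer.
\end{theorem}

\begin{proof}
All implied constants in this proof are absolute, and $C$ is taken sufficiently large. Let $P$ be a maximizer. By \eqref{eq:gap},
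\[
d!\vol_d(P)\geq V(d,k)\geq(1-\varepsilon)U(d,k),\qquad\text{where }\varepsilon=O(k^3/n^2).
\]
By \eqref{eq:WU} and \eqref{eq:W}, $L\geq(1-\varepsilon)\sqrt{nm}$. Therefore
\[
\sum_i\big(\sqrt{n/m}\,|g_i^\circ|-1\big)^2=2n-2L\sqrt{n/m}\leq2n\varepsilon\leq\tfrac14,
\]
and each $|g_i^\circ|$ is between $\frac12\sqrt{m/n}$ and $\frac32\sqrt{m/n}$. For the matrix $A$ of Section~\ref{sec:bound}, we have $\sum|Ag_i^\circ|\leq L$, and so
\[
\|A\|^2\leq\sum_i|Ag_i^\circ|^2\leq\|A\|\cdot\tfrac32\sqrt{m/n}\cdot L\leq2m\|A\|.
\]
Since $\det A=1$, it follows that $\|A\|\|A^{-1}\|\leq(2m)^m$. Hence the ratio of any two of the $c_j$ is at most $3(2m)^m$, and $c_j\geq k/(3(2m)^mn)$ for all $j$. Lemma~\ref{lem:key} and \eqref{eq:WU} now give
\[
D_I(j)\leq\frac{2\varepsilon}{(1-\varepsilon)c_j}\leq\frac{k^{O(k)}}n\qquad\text{for every }j.
\]
The lower bound in Lemma~\ref{lem:far} with $\delta=1/(4k^2)$ is $k^{-O(k)}$, independently of $n$. Thus the hypothesis of Lemma~\ref{lem:near} is satisfied, and the assertion follows.
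\end{proof}

\section{Polytopes with $n=d+3$ vertices}\label{sec:three}

For $k=3$ no restriction on the dimension is needed.

\begin{theorem}\label{thm:three}
For every $d\geq3$, we have $v_d(d+3)=V(d,3)/d!$, and the balanced regular $3$-sum is the only maximizer.
\end{theorem}

If $d\geq4$ is even, the smallest simplex of this sum has at most $d/2$ vertices and is not a face. So the maximizer is not neighborly, and hence not cyclic. This answers Problem~2 of \cite{HL} in the affirmative.

We reduce the theorem to an inequality for the matrices $E(a)=\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$. The identity \eqref{eq:braid} used for it is a form of the usual braid relation between elementary $2\times2$ matrices.

\begin{lemma}\label{lem:trace}
Let $N\geq5$ be odd, let $a_1,\ldots,a_N\geq\sigma>0$, and suppose that $E(a_N)\cdots E(a_1)$ has trace zero. Then $s=\sum a_j$ satisfies $s^2>\min\{30,27+6\sigma^2\}$.
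\end{lemma}

\begin{proof}
Decreasing $\sigma$ if necessary, we may assume that $\sigma^2\leq\frac12$. Suppose, to the contrary, that $s^2\leq27+6\sigma^2\leq30$. Indices are taken modulo $N$.

First we show that $a_ja_{j+1}<1$ for some $j$. For $N\geq7$, the smallest such product is at most $(s/N)^2<1$. For $N=5$, the trace is $\prod a_j-\sum a_ja_{j+1}a_{j+2}+s$. In terms of $r_j=1-1/(a_ja_{j+1})$, its vanishing means that $\sum r_j=1+\sum r_jr_{j+2}$. If all the $r_j$ were nonnegative, we would have $\sum1/(a_ja_{j+1})\leq4$. But this sum is at least $125/s^2>4$, by the inequality between the means.

Let $b\leq c$ be two adjacent terms with the smallest product. The trace is invariant under cyclic shifts and under reversal of the sequence, so we may assume that $x,a,b,c,y$ are consecutive terms. Then $a\geq c\geq b$ and $bc<1$. Put $b'=a+c-abc$, so that $b'>c\geq b$. Multiplying out, we find that
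\begin{equation}\label{eq:braid}
E(y)E(c)E(b)E(a)E(x)=-E\Big(y+\frac{ab}{b'}\Big)E(b')E\Big(x+\frac{bc}{b'}\Big).
\end{equation}
This produces a sequence of $N-2$ terms, each at least $\sigma$, with trace zero and with sum $s'=s-abc(1-b/b')<s$. Repeating this step, we may assume that $N=5$.

In this case the new sequence is a triple $x',b',y'$ with $x'b'y'=x'+b'+y'$. From $x'y'\leq(x'+y')^2/4$ we obtain
\[
s'\geq\chi(b'),\qquad\text{where }\chi(t)=t+\frac{2(1+\sqrt{1+t^2})}t.
\]
Since $\chi(\tan\theta)=\tan\theta+2\cot(\theta/2)$, the function $\chi$ decreases on $(0,\sqrt3]$, and its minimum is $\chi(\sqrt3)=3\sqrt3$. As $\chi(7/6)>5.5>\sqrt{30}$, we have $b'>7/6$.

The inequality $(a-b)(c-b)\geq0$ can be written as $ac(1-b^2)\geq b(b'-b)$. Also, $(b'-b)^2-(b'^2-1)(1-b^2)=(1-bb')^2\geq0$. Since $b<1$, these give
\[
s-s'\geq\frac{b^2(b'-b)^2}{b'(1-b^2)}\geq\sigma^2\Big(b'-\frac1{b'}\Big).
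\]
If $b'\geq4/3$, then $s\geq3\sqrt3+\frac7{12}\sigma^2$, whence $s^2>27+6\sigma^2$. If $b'<4/3$, then $s'>\chi(4/3)=\frac{16}3$ and $s>\frac{16}3+\frac{13}{42}\sigma^2$, whence $s^2>28.4+3.3\sigma^2>27+6\sigma^2$. Both cases contradict our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $U=U(d,3)$ and $V=V(d,3)$. We begin by checking that
\begin{equation}\label{eq:numbers}
V^2/U^2\geq\max\{9/10,\,1-6/n^2\}.
\end{equation}
This is clear if $3$ divides $d$. Otherwise, \eqref{eq:gap} gives $V^2/U^2\geq1-\frac1{3q(q+1)}$. This suffices for $q\geq3$, because then $n^2\leq(3q+5)^2\leq18q(q+1)$. For $d=4,5,7,8$, the left-hand side exceeds $0.906$, $0.916$, $0.960$, $0.963$, respectively, while the right-hand side is at most $0.9$, $0.907$, $0.94$, $0.951$.

Consider first a polytope $P\in\P_d(n)$ with vertices in general position, and an orthonormal Gale transform $g_1,\ldots,g_n\in\R^2$. Any two of these vectors are linearly independent. Rotate a directed line about $o$ counterclockwise through the angle $\pi$, and record for each $g_i$ whether the positive or the negative half of the line meets it. Start at a position where the record changes from negative to positive. Then the first and the last records are both positive. So the maximal runs of equal signs form an odd number of classes $B_1,\ldots,B_N$, and $N\geq3$ since $\sum g_i=o$. Let $n_j=|B_j|$ and $w_j=\sum_{i\in B_j}g_i$. Lemma~\ref{lem:volume}, with $v$ in the initial direction, gives
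\begin{equation}\label{eq:planar}
F(G)=\sum_{j<l,\ j\text{ odd},\ l\text{ even}}\det(w_l,w_j).
\end{equation}

If $N=3$, then $F(G)=|\det(w_1,w_2)|$. Moreover, each class is cut out by an open half plane, and hence $n_j\geq2$. Thus the hypothesis of Lemma~\ref{lem:sum} holds.

Let $N\geq5$. Since $N$ is odd and $\sum w_j=o$, there are points $x_j\in\R^2$, indexed modulo $N$, such that $w_j=x_{j+1}-x_{j-1}$ and $x_0=o$. For even $l<N$, the sum of the $w_j$ with odd $j<l$ is $x_l$. So \eqref{eq:planar} becomes $F(G)=\sum_j\det(x_{j+1},x_j)$. Also, $\sum|w_j|^2/n_j\leq\sum|g_i|^2=2$.

Identify $\R^2$ with $\mathbb C$, put $(\partial z)_j=z_{j+1}-z_{j-1}$ for $z\in\mathbb C^N$, and define $\sigma>0$ by
\[
\frac1{2\sigma}=\max\frac{\sum_j\det(z_j,z_{j+1})}{\sum_j|(\partial z)_j|^2/n_j},
\]
where the maximum is over nonconstant $z$. It exists because both forms are translation invariant, and the kernel of $\partial$ consists of the constants. Conjugation changes the sign of the numerator, so $F(G)\leq1/\sigma$.

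The numerator is $\frac12\operatorname{Im}\sum\bar z_j(\partial z)_j$, and $\partial$ is skew-symmetric. Hence, at a maximum point, the vector with coordinates $(\partial z)_j/n_j-\mathrm i\sigma z_j$ is annihilated by $\partial$. After a translation of $z$, we have $z_{j+1}-z_{j-1}=\mathrm i\sigma n_jz_j$. The nonzero sequence $y_j=\mathrm i^{-j}z_j$, $j\in\mathbb Z$, then satisfies
\[
y_{j+1}+y_{j-1}=\sigma n_jy_j,\qquad y_{j+N}=\mathrm i^{-N}y_j.
\]
Thus the real matrix $E(\sigma n_N)\cdots E(\sigma n_1)$ has the eigenvalues $\pm\mathrm i$, and its trace is zero. Lemma~\ref{lem:trace} with $s=\sigma n$ shows that $s^2>30$ or $s^2(1-6/n^2)>27$. By \eqref{eq:rho} and \eqref{eq:numbers},
\begin{equation}\label{eq:strict}
(d!\vol_d(P))^2\leq\frac n{\sigma^2}\Big(\frac nd\Big)^d=\frac{27}{s^2}\,U^2<V^2.
\end{equation}
Note that $s$ depends only on the numbers $n_j$.

Finally, let $P$ be a maximizer, and approximate it by members of $\P_d(n)$ with vertices in general position. Passing to a subsequence, we may assume that their orthonormal Gale transforms converge and that they all have the same classes $B_j$. If $N\geq5$, then \eqref{eq:strict} holds for $P$ as well, contrary to maximality. Hence $N=3$, the hypothesis of Lemma~\ref{lem:sum} passes to the limit, and $P$ is a balanced regular $3$-sum.
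\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\begin{remark}\label{rem:Z}
In \cite{HL}, a polytope is said to have Property Z if no small displacement of a single vertex on the sphere increases its volume. Theorem~3 of that paper asserts that, for odd $d$, this property alone forces a member of $\P_d(d+3)$ to be a regular $3$-sum. We did not rely on this assertion, and the following example shows that it needs an additional hypothesis.

Let $z_1,\ldots,z_5$ be the vertices of a regular pentagon inscribed in $\Sph^1$, and let $e_1,\ldots,e_5$ be the standard basis of $\R^5$. Consider the ten points $(\alpha z_j,\pm\beta e_j)\in\Sph^6$, where $\alpha^2=2/7$ and $\beta^2=5/7$. Their Gale transform is a doubled regular pentagon, so their convex hull is simplicial and is not a regular $3$-sum. By symmetry, the gradient of the volume with respect to a vertex lies in the plane spanned by $z_j$ and $e_j$. The volume is proportional to $\alpha^2\beta^5$, which is maximal on the circle $\alpha^2+\beta^2=1$ at the chosen values. So this gradient is a positive multiple of the vertex. Since the volume is locally affine in each vertex, Property Z holds. By Theorem~\ref{thm:three}, the conclusion of \cite{HL} about global maximizers is nevertheless correct.
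\end{remark}

\begin{remark}
Inequality \eqref{eq:W} does not require the points to lie on a sphere. Project the simplex spanned by the standard basis of $\R^n$ orthogonally onto a $d$-dimensional subspace parallel to its affine hull. Then $\rho(M,G^\circ)=\sqrt n$, and so the projection has volume at most $\frac1{d!}(n/k)^{k/2}$. This is attained if $k$ divides $n$. Extremal projections of the regular simplex were studied by Filliman \cite{F}.
\end{remark}

\begin{remark}
Since $F(AG)=|\det A|\,F(G)$, the proof of Lemma~\ref{lem:key} shows that
\[
F(G)\leq m^{-m/2}(m+1)^{-(m+1)/2}\Big(\sum_i|g_i|\Big)^m
\]
for every Gale transform. If $m=2$, the $g_i$ are the edge vectors of a convex polygon $K$. By a formula of Betke, the sum in Lemma~\ref{lem:volume} is then the mixed area of $K$ and $-K$ (cf. \cite{BBBH}). In this case we recover the inequality of Betke and Weil \cite{BW}, which bounds this mixed area by $1/(6\sqrt3)$ times the square of the perimeter.
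\end{remark}

In the range $n\leq2d$, we have not determined the exact maximum when $k\geq4$, $k$ does not divide $d$, and $d<k^{Ck}$. Even then, Theorem~\ref{thm:main} and \eqref{eq:gap} show that the balanced regular $k$-sum is optimal up to the factor $\exp\frac k{16q(q+1)}$, where $q=\lfloor d/k\rfloor$. This suggests the following question, whose first open case is that of nine points in $\R^5$.

\begin{problem}
Does $v_d(d+k)=V(d,k)/d!$ hold for all $k\leq d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBBH} F. A. Bartha, F. Bencs, K. J. B\"or\"oczky and D. Hug, \emph{Extremizers and stability of the Betke--Weil inequality}, arXiv:2103.11672.

\bibitem{BH} J. D. Berman and K. Hanes, \emph{Volumes of polyhedra inscribed in the unit sphere in $E^3$}, Math. Ann. \textbf{188} (1970), 78--84.

\bibitem{BW} U. Betke and W. Weil, \emph{Isoperimetric inequalities for the mixed area of plane convex sets}, Arch. Math. \textbf{57} (1991), 501--507.

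\bibitem{FT} L. Fejes T\'oth, \emph{Regular Figures}, Macmillan, New York, 1964.

\bibitem{F} P. Filliman, \emph{The extreme projections of the regular simplex}, Trans. Amer. Math. Soc. \textbf{317} (1990), 611--629.

\bibitem{HL} \'A. G.Horv\'ath and Z. L\'angi, \emph{Maximum volume polytopes inscribed in the unit sphere}, Monatsh. Math. \textbf{181} (2016), 341--354. Our numbering follows arXiv:1402.6496.

\bibitem{H} S. Hoehner, \emph{On maximum volume polytopes inscribed in the sphere}, arXiv:2611.10777.

\bibitem{HLe} S. Hoehner and J. Ledford, \emph{The maximum volume polytope with nine vertices inscribed in the sphere}, arXiv:2608.04392.

\bibitem{I} G. Ivanov, \emph{The maximal volume of projections of the cross-polytope}, arXiv:2607.12072.

\bibitem{M} A. Mulgund, \emph{Stochastic domination of Gaussian maxima by the regular simplex}, arXiv:2609.28452; see also the same author's 2026 preprint on the weak simplex conjecture.

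\bibitem{NT} S. Nakamura and H. Tsuji, \emph{The Gaussian correlation inequality for centered convex sets and the case of equality}, preprint, 2025.

\bibitem{Pe} C. M. Petty, \emph{Surface area of a convex body under affine transformations}, Proc. Amer. Math. Soc. \textbf{12} (1961), 824--828.

\bibitem{Pr} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{S} Z. \v Sid\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. \textbf{62} (1967), 626--633.

\bibitem{Z} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, New York, 1995.

\end{thebibliography}

\end{document}
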